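\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{exmpl}[theorem]{Example}
\let\eps=\varepsilon
\let\rho=\varrho
\let\theta=\vartheta
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Edge-disjoint tight Hamiltonian cycles]{Edge-disjoint tight Hamiltonian cycles in $3$-uniform hypergraphs of large minimum vertex degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher, R\"odl, Ruci\'nski, Schacht, and Szemer\'edi proved that minimum vertex degree $(5/9+\alpha)\binom n2$ forces a tight Hamiltonian cycle in a large $3$-uniform hypergraph on $n$ vertices. We show that it forces $4n^2/81$ edge-disjoint such cycles, and that the constant $4/81$ is optimal. For every relative minimum degree above $0.68$ we also determine the optimal number of cycles asymptotically.
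\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph with $n\ge3$ vertices and minimum degree at least $n/2$ is Hamiltonian. Nash-Williams~\cite{NW} discovered that such a graph even has linearly many edge-disjoint Hamiltonian cycles. The asymptotically optimal number was found by Christofides, K\"uhn, and Osthus~\cite{CKO} (see~\cite{KLO} for an exact result). For fixed $\delta>1/2$, minimum degree $\delta n$ yields $(\delta+\sqrt{2\delta-1}-o(1))n/4$ such cycles, which is more than $n/8$.

We study the corresponding problem for $3$-uniform hypergraphs, which we simply call hypergraphs. The \emph{minimum vertex degree} $\delta(H)$ is the least number of edges containing a vertex of~$H$. A \emph{tight walk} is a sequence of vertices in which any three consecutive ones form an edge. It is a \emph{tight path} if no vertex is repeated, and its first two and its last two vertices are its \emph{end-pairs}. A \emph{tight Hamiltonian cycle} is a cyclic ordering of all vertices in which any three consecutive ones form an edge.

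Reiher, R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRRSS} proved that $\delta(H)\ge(5/9+\alpha)n^2/2$ forces a tight Hamiltonian cycle for large $n$, where $5/9$ cannot be lowered. Their theorem has been extended to higher uniformities in~\cite{PRRS,LS,LSV,LWZZ}. Joos, Lang, and Sanhueza-Matamala~\cite{JLS} showed that under the same hypothesis a random subhypergraph of density $\omega(1/n)$ is still Hamiltonian with high probability. Splitting $H$ at random therefore gives any prescribed number $o(n)$ of edge-disjoint tight Hamiltonian cycles. Asymptotically optimal packings were obtained by Joos, K\"uhn, and Sch\"ulke~\cite{JKS} for hypergraphs in which every \emph{pair} lies in $(1/2+\alpha)n$ edges. There the number of cycles is governed by the densest regular spanning subhypergraph. Under a vertex degree condition, by contrast, a positive proportion of the edges may lie in no Hamiltonian cycle at all. Our main result is the analogue of the bound $n/8$ in this setting.

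\begin{theorem}\label{thm:main}
Let $\alpha>0$ and let $n$ be sufficiently large. Then every hypergraph $H$ on $n$ vertices with $\delta(H)\ge\bigl(\frac59+\alpha\bigr)\frac{n^2}2$ has at least $\frac4{81}n^2$ edge-disjoint tight Hamiltonian cycles. This statement fails for every constant larger than $\frac4{81}$.
\end{theorem}

For larger degrees we determine the whole asymptotic dependence on the degree.

\begin{theorem}\label{thm:high}
Let $0<p\le(\sqrt{13}-1)/6$ and $\delta=1-3p^2(1-p)$. Every hypergraph $H$ on $n$ vertices with $\delta(H)\ge(\delta-o(1))\frac{n^2}2$ has at least $(\delta-p^3-o(1))\frac{n^2}6$ edge-disjoint tight Hamiltonian cycles, and this is asymptotically best possible.
\end{theorem}

Theorem~\ref{thm:high} covers every $\delta<1$ with $\delta\ge\delta_0=(7\sqrt{13}-13)/18=0.6799\ldots$. The first two of the following examples prove the optimality assertions. They are modelled on the extremal graphs in~\cite{CKO}.

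\begin{exmpl}\label{ex}
Split the vertex set into parts $A$ and $B$ with $|B|=\lfloor bn\rfloor$. In (i) and (ii) we have $b^2\ge1-\delta$, and $H$ consists of all triples meeting $A$ together with a random set of triples in $B$, whose density is chosen so that $\delta(H)=(\delta+o(1))n^2/2$. Thus $B$ spans $(b(b^2-1+\delta)+o(1))n^3/6$ edges. If the vertices carry weights $w(v)$, and $w(e)=\sum_{v\in e}w(v)$, then the edges of a tight Hamiltonian cycle have total weight $3w(V)$. When $w(V)>0$, the number of edge-disjoint cycles is therefore at most $\sum_e\max\{w(e),0\}/(3w(V))$.
\begin{enumerate}
\item[(i)] Let $2/3<b<1$ and $\delta=1-3b^2(1-b)>5/9$. Weights $1$ on $B$ and $-2$ on $A$ give the bound $(b^3+o(1))n^2/6$. Note that $b^3/6\to4/81$ as $b\to2/3$.
\item[(ii)] Let $b=1-p$ and $\delta=1-3p^2b$. The condition $b^2\ge1-\delta$ says that $p\le(\sqrt{13}-1)/6$. Weights $2$ on $B$ and $-1$ on $A$ give the bound $(b^2(1+2p)+o(1))n^2/6$, and $b^2(1+2p)=\delta-p^3$.
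\item[(iii)] Let $B$ consist of two sets $X_1,X_2$ of size about $xn$, where $x=0.24$. Take all triples inside $X_1$ or $X_2$, and all triples with at most one vertex in each of them. The relative minimum degree is $(1-x)^2-o(1)$. No Hamiltonian cycle uses an edge inside $X_i$, since it could not leave that set. So the weights from (ii) show that there are at most $\bigl(\frac{x^2(1-2x)}{6x-1}+o(1)\bigr)n^2<0.069n^2$ cycles. At the same degree, the bound in (i) exceeds $0.07n^2$.
\end{enumerate}
\end{exmpl}

We do not determine the optimal constant for fixed $\delta$ strictly between $5/9$ and $\delta_0$. Neither of our two formulas describes that whole range. The one in (i) is beaten by (iii), and the one in Theorem~\ref{thm:high} would give $7/162<4/81$ as $\delta\to5/9$.

\subsection*{Organisation}
Section~\ref{sec:plan} reduces both theorems to four propositions. These are proved in Sections~\ref{sec:reg}--\ref{sec:cycles}, one in each section.

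\section{Packing Hamiltonian cycles in hypergraphs}\label{sec:plan}

\subsection{Fractional packings and absorption}
The union of $rn^2/6$ edge-disjoint tight Hamiltonian cycles is regular of degree $rn^2/2$ and lies in one tight component. Our first task is therefore to find a regular weighting of the main component. This is where the constants in both theorems come from. Random walks governed by this weighting give a fractional packing of long paths. We round it by a matching theorem and close the resulting path systems by the absorption method~\cite{RRS}. The passage from random walks through a matching theorem to absorption follows the general strategy of~\cite{JKS}. The connecting paths and absorbers are those of~\cite{RRRSS}, and we analyse components on random sets of bounded size, as in~\cite{Lang,JLS}.

A few vertices may be attached to the main component too weakly for the random walks to visit them. We cannot absorb such a vertex in every cycle, because this would exhaust the edges reserved for absorption. Instead we pack short paths directly into its link graph.

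\subsection{Outline of the proof}
The \emph{link} of a vertex $v$ is the graph of all pairs $xy$ for which $vxy$ is an edge. A red--blue colouring of the pairs of vertices of an $n$-vertex hypergraph is \emph{compatible} if the three pairs in any edge have the same colour and every vertex is in at most $n/3$ red pairs. Each edge inherits the colour of its pairs. The following observation is essentially contained in~\cite{CM,RRRSS}.

\begin{fact}\label{fact:col}
If $\delta(H)>\frac59\cdot\frac{n^2}2$, then $H$ has a compatible colouring in which every ordered blue pair is joined by a tight walk to some ordering of every blue pair.
\end{fact}

\begin{proof}
Consider the equivalence relation on pairs generated by lying in a common edge. Let $G_v$ be a largest component of the link of $v$, with $(1-x_v)n$ vertices. We measure edge counts in units of $n^2/2$. The link has at most $\min\{1-x_v,\ (1-x_v)^2+x_v^2\}$ edges, so $x_v<1/3$. Moreover, $G_v$ has more than $5/9-x_v^2$ edges, while $G_u\cup G_v$ has at most $1-2x_ux_v$. Since $(x_u-x_v)^2<1/9$, the graphs $G_u$ and $G_v$ share an edge. Hence all pairs $vx$ with $x\in V(G_v)$ lie in one class. Colour this class blue and all other pairs red. If $xyz$ is an edge, then the walk $xyzx$ leads from $(x,y)$ to $(y,z)$ and $(z,x)$. This gives the assertion about walks.
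\end{proof}

\begin{dfn}
A pair $(\delta,r)$ is \emph{admissible} if either
\begin{enumerate}
\item[(A)] $5/9<\delta<1$ and $r=8\delta/15$, or
\item[(B)] $\delta=1-3p^2(1-p)$ and $r=\delta-p^3$ for some $p$ with $0<p\le0.66^2$.
\end{enumerate}
\end{dfn}

In the next two propositions $(\delta,r)$ is admissible and $H$ is a compatibly coloured hypergraph on $n$ vertices with $\delta(H)\ge\delta n^2/2$.

\begin{prop}[Regular weightings]\label{prop:reg}
The blue edges of $H$ can be given weights in $[0,1]$ so that the edges at every vertex have total weight $rn^2/2$.
\end{prop}

\begin{prop}[Paths in link graphs]\label{prop:link}
Let $L$ be any graph on $V(H)$ with at least $\delta n^2/2$ edges. The paths $wxyz$ in $L$ with $wx$ and $yz$ blue can be given nonnegative weights with sum at least $rn^2/6-2n$, so that the paths through any edge have total weight at most $1$.
\end{prop}

Suppose that some unordered pairs of vertices have been designated as \emph{connectable}. A \emph{gadget} consists of two disjoint tight paths $abzcd$ and $xyy'x'$ with connectable end-pairs such that $xyzy'x'$ is a tight path too. The three edges of this last path are its \emph{spare edges}. For a vertex $v$ outside the gadget, we call the gadget a \emph{$v$-absorber} if $abvcd$ is a tight path. Replacing its two paths by $abvcd$ and $xyzy'x'$ then inserts $v$ and preserves all end-pairs. The next statement collects Propositions~2.3 and~2.6, Fact~4.1, and Lemma~6.7 of~\cite{RRRSS}, applied to the $\zeta_*$-connectable pairs defined there.

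\begin{theorem}[\cite{RRRSS}]\label{thm:tools}
For every $\alpha>0$ there are $\theta>0$ and an integer $\ell\ge2$ with the following property. In every sufficiently large hypergraph with $\delta(H)\ge(5/9+\alpha)n^2/2$ one can designate at least $n^2/6$ pairs as connectable so that
\begin{enumerate}
\item[(i)] any two disjoint ordered connectable pairs are the end-pairs of at least $\theta n^\ell$ tight paths with $\ell$ further vertices, and
\item[(ii)] there are at least $\theta n^9$ $v$-absorbers for every vertex $v$.
\end{enumerate}
\end{theorem}

\begin{setup}\label{setup}
Let $(\delta,r)$ be admissible and let $\alpha>0$ be small. Let $H=(V,E)$ have $n$ vertices and $\delta(H)\ge(\delta+\alpha)n^2/2$. Fix $\theta$, $\ell$, and the connectable pairs by Theorem~\ref{thm:tools}. Choose further constants
\[
\alpha,\theta,1/\ell\gg\beta\gg\gamma\gg\mu\gg\lambda\gg\eta\gg1/K\gg1/n,
\]
each sufficiently small in terms of those to its left.
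\end{setup}

A \emph{tile} $T$ is a tight path with connectable end-pairs, together with a possibly empty set of disjoint gadgets whose two paths are subpaths of it. Its edge set $E(T)$ consists of the edges of the path and the spare edges of these gadgets.

\begin{prop}[Fractional tiling]\label{prop:tiles}
In Setup~\ref{setup}, the tiles on at most $K$ vertices have weights $y(T)\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] Every tile satisfies $y(T)\le Kn^{1-|V(T)|}$.
\item[(ii)] The tiles containing any given vertex have total weight $1\pm\eta$.
\item[(iii)] The tiles containing any given edge have total weight at most $(1+\alpha/2)\cdot6/(rn^2)$.
\item[(iv)] All tiles together have weight at least $\lambda n/2$, and those with any given end-pair have total weight at most $\sqrt\lambda/n$.
\item[(v)] Give each gadget the total weight of the tiles to which it belongs. For every $v$, the $v$-absorbers have total weight at least $\theta\gamma n/2$. The gadgets containing any given pair of vertices have total weight at most $1/n$.
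\end{enumerate}
\end{prop}

\begin{prop}[Edge-disjoint cycles]\label{prop:cycles}
In Setup~\ref{setup}, if weights as in Proposition~\ref{prop:tiles} exist, then $H$ has $\lfloor(1-\alpha)rn^2/6\rfloor$ edge-disjoint tight Hamiltonian cycles.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:high}]
For Theorem~\ref{thm:main}, take the pair of type (A) with $\delta=5/9+\alpha/2$. It satisfies $r/6>4/81$. For Theorem~\ref{thm:high}, take the pair of type (B) with a parameter slightly larger than $p$, which is possible because $(\sqrt{13}-1)/6<0.66^2$. In both cases apply Propositions~\ref{prop:tiles} and~\ref{prop:cycles} with a sufficiently small value of $\alpha$. Optimality was shown in Example~\ref{ex}.
\end{proof}

\section{Regular weightings}\label{sec:reg}

Here we prove Proposition~\ref{prop:reg}. In this section and the next, sums are normalised. The \emph{size} of $X\subseteq V$ is $|X|/n$, and $\int_X$ stands for $n^{-1}\sum_{x\in X}$. For a weighting $g$ of pairs, with $g(xx)=0$, put
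\[
g(X,Y)=\frac1{n^2}\sum_{x\in X,\,y\in Y}g(xy),\qquad \|g\|=g(V,V),\qquad d_g(x)=\frac1n\sum_yg(xy).
\]
We call $\|g\|$ the \emph{mass} of $g$. For a weighting $f$ of triples, $d_f(v)$ is the mass of $xy\mapsto f(vxy)$.

In case (B), give every edge of $H$ the capacity $h(e)=1$. In case (A), give it the capacity $h(e)=5/(9\delta)$ and replace $(\delta,r)$ by $(5/9,8/27)$; we can rescale at the end. In either case $d_h\ge\delta$, and we seek a weighting $0\le f\le h$ of the blue edges with $d_f\equiv r$. Write $\kappa=\delta-r$.

Call a partition $V=A\cup B$ \emph{manageable} if some such weighting $0\le f\le h$ satisfies $d_f\le r$ on $A$ and $d_f\ge r$ on $B$. It suffices to show that every partition is manageable. Indeed, if the constant vector $r$ is not in the compact convex set of all vectors $d_f$, then there is $w\colon V\to\mathbb R$ with $\int_Vw\cdot(d_f-r)<0$ for all $f$. The partition with $B=\{w>0\}$ is then not manageable.

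Fix a partition, and let $a$ and $b$ be the sizes of $A$ and $B$. We shall always put $f=0$ on edges inside $A$ and $f=h$ on blue edges inside $B$. For $v\in B$, let $\rho$ be the size of its red neighbourhood. Let $A_v\subseteq A$ and $B_v\subseteq B$ consist of the remaining vertices, and let $a'$ and $b'$ be their sizes. The capacities of the blue edges at $v$ form a weighting $L_v$ of the pairs in $A_v\cup B_v$, and
\begin{equation}\label{eq:d}
d:=\|L_v\|\ge\delta-\rho^2 .
\end{equation}
As $d\le(1-\rho)^2$, we have $\rho\le\rho_0$, where $\rho_0\le1/3$ is defined by $2\rho_0(1-\rho_0)=1-\delta$.

In case (A) we have $\rho_0=1/3$ and $\kappa=7/27$. In case (B) we have $\kappa=q^6$, where $q=\sqrt p\le0.66$, and
\begin{equation}\label{eq:rho}
\rho_0\le0.7\sqrt\kappa<0.202 .
\end{equation}
Indeed, the first inequality amounts to $1.4-3q+2.02q^3\ge0$, and this polynomial decreases on $[0,0.66]$ and is positive at $0.66$. In both cases $\rho_0^2<\kappa$. In particular, \eqref{eq:d} settles $a=0$. The case $b=0$ is trivial, so assume $a,b>0$.

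\subsection{A local criterion}

\begin{lemma}\label{lem:local}
Let $\varphi=\min\{1,r/b^2\}$. The partition is manageable if
\begin{equation}\label{eq:local}
(2-\varphi)(b-\rho)+j\,\frac{a^2+\rho^2-\kappa}a\le\frac rb
\end{equation}
holds for $j\in\{1,2\}$ and $\rho\in\{0,\rho_0\}$. If $\varphi=1$, it suffices to check $j=2$.
\end{lemma}

\begin{proof}
The last assertion follows from $b\le r/b$. By convexity, \eqref{eq:local} holds for all $\rho\in[0,\rho_0]$. For each $v\in B$ we shall choose $\varphi_v\in[\varphi,1]$ and $\psi_v\in[0,1]$. For $u,u'\in A$ and $v,v'\in B$ we then put
\[
f(uu'v)=\psi_vh(uu'v),\qquad f(uvv')=\max\{\varphi_v,\varphi_{v'}\}\,h(uvv')
\]
on blue edges. Write $\kappa_v=\kappa-\rho^2>0$. By~\eqref{eq:d}, we have $d_f(v)\ge r$ provided that
\begin{equation}\label{eq:loss}
(1-\psi_v)a'^2+2(1-\varphi_v)a'b'\le\kappa_v .
\end{equation}
Since $\max\{\varphi_v,\varphi_{v'}\}\le\varphi_v+\varphi_{v'}-\varphi$, every $u\in A$ satisfies $d_f(u)\le\int_Bc_v$, where
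\[
c_v=(2\varphi_v-\varphi)b'+2\psi_va'.
\]
So it suffices to achieve~\eqref{eq:loss} with $c_v\le r/b$.

If $a'^2\ge\kappa_v$, take $\varphi_v=1$ and $\psi_v=1-\kappa_v/a'^2$. Otherwise take $\psi_v=0$ and the least $\varphi_v\in[\varphi,1]$ satisfying~\eqref{eq:loss}. Then either $c_v=\varphi b'\le r/b$, or equality holds in~\eqref{eq:loss} and $c_v=c(a')$, where
\[
c(z)=(2-\varphi)(1-\rho-z)+\max_{j\in\{1,2\}}j\,(z-\kappa_v/z).
\]
This function is increasing for $z>0$, and $c(a)\le r/b$ by~\eqref{eq:local}.
\end{proof}

When $b^2>r$, we write $\sigma=1-r/b^2$ and restate~\eqref{eq:local} as
\begin{equation}\label{eq:Psi}
\Psi_j(\rho):=a^2+\rho^2+\frac aj\bigl(2\sigma b-(1+\sigma)\rho\bigr)\le\kappa .
\end{equation}
From $1/b\ge1+a$ we obtain
\begin{equation}\label{eq:sigma}
\sigma b=b-r/b\le1-r-(1+r)a .
\end{equation}

\subsection{Case (B)}
Suppose first that $b^2>r$. We have $1-r=q(3-2q^2)\sqrt\kappa\le1.406\sqrt\kappa$, and hence $4r\ge1+2r\ge2.19$. Insert~\eqref{eq:sigma} into~\eqref{eq:Psi}, use $1+\sigma\ge1$, and maximise over $a$. For both values of $j$ this gives
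\[
\Psi_j(\rho)\le\rho^2+\frac{(1-r-\rho/2)^2}{1+2r}\le\kappa\Bigl(z^2+\frac{(1.406-z/2)^2}{2.19}\Bigr),
\]
where $z=\rho/\sqrt\kappa\in[0,0.7]$. The last bracket is convex and is less than $1$ at both endpoints, so~\eqref{eq:Psi} holds.

Now suppose that $b^2\le r$. After multiplication by $ab$, inequality~\eqref{eq:local} for $j=2$ reads
\[
P:=(a-p)^2(a+2p)-b\rho(2\rho-a)\ge0 .
\]
This is clear unless $\rho=\rho_0$ and $a=z\rho$ with $z<2$. In that case the relation $3p^2=2\rho(1-\rho)+3\kappa$ yields
\[
P=(\kappa-2\rho^2)(2-3a)-\rho^2(2-z)\bigl(\rho(z^2+z)-1\bigr).
\]
By~\eqref{eq:rho}, the first product is at least $0.03\rho^2$, and the second is at most $\rho^2(2-z)(0.61z-1)\le0.02\rho^2$. This completes case (B).

\subsection{Case (A) with $a\le1/2$}
From now on $r=8/27$, $\kappa=7/27$, and $\rho_0=1/3$. If $b^2\le r$, then~\eqref{eq:local} for $j=2$ says that $1+a-\rho-2(\kappa-\rho^2)/a-r/b\le0$. The left side increases with $a\in(0,1/2]$. At $a=1/2$ it equals $4\rho^2-\rho-7/54$, which is negative for $\rho\in\{0,1/3\}$.

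If $b^2>r$, then the AM--GM inequality gives
\begin{align*}
\Psi_2(0)\le\Psi_1(0)&=1+2r-(b^2+2r/b)\le1+2r-3r^{2/3}=\kappa,\\
\Psi_2(1/3)&\le\tfrac{67}{54}-\bigl(\tfrac56b+r/b\bigr)\le\tfrac{67}{54}-\tfrac49\sqrt5<\kappa .
\end{align*}
For $a\ge1/3$ we have $\Psi_1(1/3)\le\Psi_1(0)$. For $a<1/3$ we have $\sigma\ge1/3$, so~\eqref{eq:sigma} gives $\Psi_1(1/3)\le(3+26a-43a^2)/27<\kappa$. Thus Lemma~\ref{lem:local} applies.

\subsection{Case (A) with $a>1/2$}
In this range we use a fractional version of the standard min--max formula for degree-constrained subgraphs.

\begin{lemma}\label{lem:LP}
Let $L\ge0$ be a weighting of the pairs in $W\subseteq V$ and let $c\colon W\to[0,\infty)$. There are a weighting $0\le g\le L$ with $d_g\le c$ and a partition $W=Y\cup Z\cup T$ such that
\[
\|g\|\ge2\int_Yc+\int_Zc+L(T,T)+2L(T,Z).
\]
\end{lemma}

\begin{proof}
By linear programming duality, the maximum of $\|g\|$ is the minimum, over $\pi\colon W\to[0,1]$, of
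\[
2\int_Wc\,\pi+\int_W\int_WL(uu')\max\{0,1-\pi(u)-\pi(u')\}.
\]
Pick $t\in(0,1/2)$ uniformly at random. Round the values of $\pi$ below $t$ to $0$, those above $1-t$ to $1$, and all others to $1/2$. This preserves each value in expectation and never reverses the sign of $1-\pi(u)-\pi(u')$. So it preserves the objective in expectation, and some optimal $\pi$ has level sets $Y,Z,T$ with values $1,1/2,0$.
\end{proof}

Below, $y$ and $z$ denote the sizes of $Y$ and $Z$.

\begin{claim}\label{clm:g}
Let $X\subseteq B$ have size at most $1/3$ and let $v\in B$. There is a weighting $0\le g_v\le L_v$ of mass at least $r$ with $d_{g_v}\le4/9$ on $A$ that agrees with $L_v$ on all pairs between $A$ and $X$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:LP} to $L_v$ with $W=A_v\cup B_v$ and $c\equiv4/9$. If $2y+z\ge2/3$, then $\|g\|\ge r$. Otherwise,
\[
2y(1-\rho)-y^2+z^2+\rho^2\le\tfrac19+\tfrac23(2y+z).
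\]
Indeed, the left side is convex in $\rho$, and the inequality is immediate from $z\le2/3$ for $\rho\in\{0,1/3\}$. The pairs that meet $Y$ or lie in $Z$ have mass at most $2y(1-\rho)-y^2+z^2$. So~\eqref{eq:d} gives $L_v(T,T)+2L_v(T,Z)\ge\frac23(\frac23-2y-z)$, and again $\|g\|\ge r$.

Now raise $g$ to $L_v$ between $A$ and $X$. At every $u\in A$ whose degree exceeds $4/9$, remove the excess from pairs that do not meet $X$. This is possible because $X$ has size at most $1/3$. The total weight removed is at most the total weight added.
\end{proof}

Suppose that $a\ge2/3$. Apply Claim~\ref{clm:g} with $X=\varnothing$. For an edge $e$ meeting $A$ and $B$, let $f(e)$ be the maximum of $g_v(e\setminus\{v\})$ over $v\in e\cap B$. Then $d_f\ge r$ on $B$ and $d_f\le\frac89b\le r$ on $A$.

It remains to treat $1/2<a<2/3$. For $v\in B$, consider the mass of $xy\mapsto h(vxy)$ on the red pairs inside $B$, and let $\tau$ be the maximum of this quantity over $B$. The red pairs in the link of $v$ that meet $A$ have mass at most $(a-a')(2\rho-a+a')$. Therefore
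\begin{equation}\label{eq:tau}
d-a'^2\ge\tfrac59-a^2-\tau+2(a-a')\bigl(a-\tfrac13\bigr).
\end{equation}

\subsubsection*{First case: $\tau\le1/18$}
Put $f=h$ on all blue edges with two vertices in $B$, and let $\Lambda=r/b>b$. For $v\in B$ and $u\in A$ write $m_v(u)=\int_BL_v(u\,\cdot)$. Apply Lemma~\ref{lem:LP} to the restriction of $L_v$ to $A_v$ with $c=(\Lambda-m_v)/2$, and use the resulting $g$ as the weighting $f(v\,\cdot\,\cdot)$ on pairs in $A$. Every $u\in A$ then has $d_f(u)\le b\Lambda=r$.

To estimate $d_f(v)$, add $L_v(B,B)+2\int_Am_v$ to the bound in Lemma~\ref{lem:LP}. The result is $\Lambda(y+z/2)$ plus a weighted sum of the values of $L_v$. In this sum, the pairs inside $A_v$ that meet $Y$ or lie in $Z$ have coefficient $0$. The pairs between $Y$ and $B_v$ have coefficient $1/2$, and all others have coefficient at least $3/4$. Hence
\[
d_f(v)\ge\Lambda\bigl(y+\tfrac z2\bigr)+\tfrac34\bigl(d-2ya'+y^2-z^2\bigr)-\tfrac12yb'.
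\]
The right side is concave in $z$, so we only need to consider $z=0$ and $z=a'-y$.

Let $z=0$. Since $b+r/b\ge59/54$, we have $\frac32a'+\frac12b'-\Lambda\le\frac{11}{27}-\frac\rho2$. Minimising over $y\ge0$ gives the lower bound
\[
\tfrac34\bigl(\tfrac59-\rho^2\bigr)-\tfrac13\bigl(\tfrac{11}{27}-\tfrac\rho2\bigr)^2.
\]
This is concave in $\rho$ and exceeds $0.31>r$ for $\rho\in\{0,1/3\}$.

Let $z=a'-y$. Using $\Lambda\ge b'$ and~\eqref{eq:tau}, we get the lower bound
\[
\tfrac12\Lambda a'+\tfrac34(d-a'^2)\ge\tfrac12\Lambda a+\tfrac34\bigl(\tfrac12-a^2\bigr)+\tfrac12(a-a')(2-3b-\Lambda).
\]
Here $\Lambda a/2\ge a^3$, because $a^2b\le4/27$. Also $a^3-\frac34a^2\ge-\frac1{16}$ and $a-a'\le\frac13$. Finally, $2-3b-r/b\ge-\frac5{54}$ for $\frac13\le b\le\frac12$. So the bound is at least $\frac38-\frac1{16}-\frac5{324}=\frac{385}{1296}>r$.

\subsubsection*{Second case: $\tau>1/18$}
Let $X$ be the red neighbourhood in $B$ of a vertex attaining $\tau$, and let $x$ be its size. Then $\tau\le x^2$, so $2/9<x\le1/3$. The blue pairs inside $X$ have mass at most $x^2-\tau$.

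Put $f=h$ on all blue edges that meet $X$ and have two vertices in $B$. For $v\in X$ and $u,u'\in A$, put $f(uu'v)=\psi_vL_v(uu')$ with $\psi_v=\max\{0,1-(d-r)/a'^2\}$. Then $d_f\ge r$ on $X$. Let $Q=a^2+\tau-\kappa$. We have $0<Q\le a^2-4/27\le2a(a-1/3)$, so~\eqref{eq:tau} gives
\[
\psi_va'^2\le\max\bigl\{0,\ Q-2(a-a')(a-\tfrac13)\bigr\}\le Qa'/a .
\]
For $v\in B\setminus X$ take $g_v$ from Claim~\ref{clm:g}. For an edge $e$ meeting $A$ and $B\setminus X$, let $f(e)$ be the maximum of $g_v(e\setminus\{v\})$ over $v\in e\cap(B\setminus X)$. By the claim, this agrees with the earlier definition when $e$ meets $X$. Now $d_f\ge r$ on all of $B$, and every $u\in A$ satisfies
\[
d_f(u)\le\tfrac89(b-x)+(x^2-\tau)+2xQ/a .
\]
Write $a=\frac23-\omega$, where $0<\omega<\frac16$. From $1/a\ge\frac32+\frac94\omega$ we obtain
\[
2Q/a\le\tfrac89-\tfrac83\omega-\bigl(3+\tfrac92\omega\bigr)\bigl(\tfrac19-\tau\bigr).
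\]
Together with $\frac19-\tau\ge(\frac13-x)(\frac13+x)$, this yields
\[
d_f(u)-r\le\bigl(\tfrac13-x\bigr)\Bigl(\omega\bigl(\tfrac83-\tfrac92x(\tfrac13+x)\bigr)-3\tau-x\Bigr)\le\bigl(\tfrac13-x\bigr)\bigl(\tfrac{19}{54}-\tfrac{21}{54}\bigr)\le0 .
\]
Thus every partition is manageable, and Proposition~\ref{prop:reg} is proved.\qed

\section{Paths in link graphs}\label{sec:link}

Let $H$ be as in Proposition~\ref{prop:link} and put $\eps=1-\delta$. Let $\rho\le1/3$ be the largest size of a red neighbourhood, attained by a set $X$, and let $\nu\le\rho$ be the mass of all red pairs. The link of the corresponding vertex misses the pairs between $X$ and $V\setminus X$, the blue pairs in $X$, and the red pairs outside $X$. Since every vertex of $X$ has red degree at most $\rho$, adding these contributions gives
\begin{equation}\label{eq:red}
2\rho-3\rho^2+\nu\le\eps .
\end{equation}
As $2\rho-3\rho^2\ge\rho\ge\nu$, it follows that $\nu\le\eps/2\le2/9$.

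\begin{proof}[Proof of Proposition~\ref{prop:link}]
Let $R(x)$ and $B(x)$ be the normalised red and blue degrees of $x$ in $L$. Give a red edge $xy$ of $L$ the weight
\[
m(xy)=\min\Bigl\{1,\frac{B(x)}{2R(x)},\frac{B(y)}{2R(y)}\Bigr\}.
\]
Spread the total weight of the red edges at $x$ evenly over the blue edges $xw$ of $L$, calling the share $o(x,w)$. Thus $o(x,w)\le1/2$. On each blue edge $xw$ of $L$, divide the remaining capacity $1-o(x,w)-o(w,x)$ into three equal parts. Use one part as $m(xw)$ and add the other two to $o(x,w)$ and $o(w,x)$. Now $D(x):=\sum_ym(xy)=\sum_wo(x,w)$ for every $x$.

Give each walk $wxyz$ with $m(xy)>0$ and blue end edges the weight
\[
\frac{m(xy)\,o(x,w)\,o(y,z)}{2D(x)D(y)} .
\]
Counted with multiplicity, the walks through a blue edge have total weight $1$, and those through a red edge $xy$ have total weight $m(xy)$. Since $o\le1$, the walks that repeat a vertex have total weight at most $2n$, and we discard them. It remains to show that the mass $\Delta$ of $1-m$ on the red edges of $L$ is at most $\delta-r$.

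Clearly $\Delta\le\nu\le2/9$, which settles case (A). In case (B) we have $\eps<1/3$, and $p^3\ge\frac34\eps^2$ because $p(1-p)^2\le4/27$. We show that $\Delta\le\frac34\eps^2$. We may assume $\nu>\frac34\eps^2$, so that $\rho<\eps/2$ by~\eqref{eq:red}. Let $Z=\{x\colon2R(x)>B(x)\}$ have size $z$. Then
\[
\Delta\le\int_Z(2R-B)\le\eps z,
\]
so we may assume $z>\frac34\eps$. Counting the pairs missing from $L$ gives $\int_Z(1-R-B)\le\min\{\eps,(\eps+z^2)/2\}$. Hence
\[
\Delta\le\bigl(\tfrac32\eps-1\bigr)z+\min\{\eps,(\eps+z^2)/2\}.
\]
The right side is convex on $[\frac34\eps,\sqrt\eps]$ and decreasing for larger $z$. At the two endpoints it is at most $\frac{45}{32}\eps^2-\frac14\eps$ and $\eps-\frac12\sqrt\eps$, respectively. Both are at most $\frac34\eps^2$ for $\eps<1/3$.
\end{proof}

\section{Fractional tiling}\label{sec:tiles}

We now prove Proposition~\ref{prop:tiles}. Sums are no longer normalised. Choose constants
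\[
\eta\gg1/s\gg\theta_1\gg\zeta\gg\xi\gg\theta_2\gg1/M\gg1/K .
\]
We construct three families of weighted tight walks of bounded length. In each family, a walk on $j$ vertices has weight $O(n^{1-j})$, with an implied constant much smaller than $K$. This will give (i). It also allows us to discard, at the end, all walks that repeat a vertex, since this changes the total weight at any vertex by only $O(1/n)$.

\subsection*{Chains of gadgets}
Choose $m=\lceil\gamma/\lambda\rceil$ gadgets independently and uniformly. Join their $2m$ paths in order by uniformly random paths from Theorem~\ref{thm:tools}(i). Outcomes in which the gadgets overlap have probability $O(1/n)$ and are discarded. Give each resulting \emph{chain} the weight $\lambda n$ times its probability.

Any edge of a chain is determined by at most two gadgets and one connecting path. Hence, for some $C=C(\theta,\ell)$, the chains through a vertex $v$ have total weight $\pi(v)\le C\gamma$. Those through an edge have total weight at most $C\gamma/n^2$, and those with a given end-pair have total weight at most $C\lambda/n$. A random gadget is a $v$-absorber with probability at least $\theta$, and it contains a given pair with probability at most $81/(\theta n^2)$. The other two families will have no gadgets, so (v) and the first part of (iv) hold.

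\subsection*{Random samples}
Let $Z=\sum_v(1-\pi(v))$. Draw a sequence $S$ of $s$ independent vertices, each equal to $v$ with probability $(1-\pi(v))/Z$. Call $S$ \emph{good} if its entries are distinct, $\delta(H[S])\ge\delta s^2/2$, and $S$ contains more than $s^2/8$ connectable pairs. We have $C\gamma\ll\alpha$. So the bounded differences inequality~\cite[Corollary~2.27]{JLR} shows that $S$ is good with probability at least $1-\eta/10$, even if the value of one entry is prescribed.

Colour each good $S$ as in Fact~\ref{fact:col}. By the consequence of~\eqref{eq:red}, at most $s^2/9$ pairs are red. Thus some connectable pair in $S$ is blue.

Call an ordered pair $(x,y)$ \emph{$\theta'$-extendable} if, for some $0\le j\le s^2$, there are at least $\theta'n^j$ tight paths $xyz_1\dots z_j$ whose last two vertices form a connectable pair.

\begin{claim}\label{clm:ext}
For every $\xi'>0$ there is $\theta'=\theta'(s,\xi')>0$ such that, for large $n$, the probability that $S$ is good and contains an ordered blue pair that is not $\theta'$-extendable is at most $\xi'$.
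\end{claim}

\begin{proof}
Otherwise there are $cn^s$ such sequences, with $c=c(s,\xi')>0$, in which the edges, the connectable pairs, the blue pairs, and one offending pair occupy the same positions. Regard these sequences as the edges of an $s$-partite $s$-uniform hypergraph, and let $t=s^2+2$. By supersaturation~\cite{ES}, it contains $c'n^{st}$ labelled complete $s$-partite subhypergraphs on distinct vertices with $t$ vertices in each class. Here $c'>0$ depends only on $s$ and $c$.

In the common pattern, Fact~\ref{fact:col} gives a tight walk with $j\le s^2$ steps from the offending pair to a connectable pair. Follow this walk in each complete subhypergraph, always using a new vertex. We obtain at least $c'n^{j+2}$ tight paths from pairs that are not $\theta'$-extendable to connectable pairs. This is impossible for $\theta'<c'$.
\end{proof}

\subsection*{Long paths}
For good $S$ let $f_S$ be the weighting of $H[S]$ given by Proposition~\ref{prop:reg}, extended by zero to $E$. For other $S$ put $f_S=0$. Define
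\[
g(e)=\frac{6Z}{rs^3}\,\mathbb E[f_S(e)],
\]
and let $g(v)$ and $g(xy)$ be the sums of $g$ over the edges containing $v$ and $xy$, respectively. Then
\begin{equation}\label{eq:g}
g(v)=3(1-\pi(v))(1\pm\eta/10),\qquad g(e)\le\frac6{rZ^2}\le\Bigl(1+\frac\alpha4\Bigr)\frac6{rn^2}.
\end{equation}
Set $g$ to zero on every edge containing an ordered pair that is not $\theta_2$-extendable. By Claim~\ref{clm:ext}, this removes total weight at most $\xi n$. Then repeat the following operations as long as possible, starting with $V_0=\varnothing$.
\begin{enumerate}
\item[(a)] If $0<g(xy)<\xi/n$, set $g$ to zero on all edges containing $xy$.
\item[(b)] If $v\notin V_0$ and $g(v)$ has dropped by more than $\eta/2$ from its original value, add $v$ to $V_0$ and set $g$ to zero on all edges containing $v$.
\end{enumerate}
We claim that $|V_0|\le\zeta n$ at the end. Each application of (b) lowers $g$ at any other vertex by at most $7/(rn)$. So each of the first $\lfloor\zeta n\rfloor+1$ vertices entering $V_0$ would have lost at least $\eta/4$ in other ways. But those other deletions remove total weight at most $2\xi n$, and $\xi\ll\zeta\eta$.

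Let $G=\sum_eg(e)$ for the final weighting. Choose an edge with probability proportional to $g$ and order it at random. Continue it to a tight walk on $M$ vertices, appending $z$ after $x,y$ with probability $g(xyz)/g(xy)$. By (a), this probability is $O(1/n)$. The walk is stationary, so any three consecutive vertices have the same distribution as the first three. Give each walk the weight $G/M$ times its probability.

Counted with multiplicity, these walks have total weight $g(v)/3$ at a vertex $v$ and at most $g(e)$ at an edge $e$. Those with a given end-pair have total weight at most $7/(rMn)$, and their end-pairs are $\theta_2$-extendable in both directions. Together with the chains, they give weight $1\pm\eta/3$ to every vertex outside $V_0$.

\subsection*{Exceptional vertices}
Let $v\in V_0$. Condition the sample $S$ on the following events: it is good, it avoids $V_0$, its ordered blue pairs are $\theta_1$-extendable, and it spans at least $\delta s^2/2$ edges of the link of $v$. By Claim~\ref{clm:ext}, the bounded differences inequality, and $s\zeta\ll\eta$, these events hold together with probability at least $1-\eta$.

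Apply Proposition~\ref{prop:link} to $H[S]$ and the link of $v$ restricted to $S$. Choose a path $wxyz$ with probability proportional to its weight. Then $wxvyz$ is a tight path in $H$, and we give it $1-\pi(v)$ times its overall probability as its weight.

A given pair lies in $S$ with conditional probability at most $s^2/((1-\eta)Z^2)$. Hence the total weight placed on an edge through $v$ is at most
\[
\frac{s^2}{(1-\eta)Z^2}\cdot\frac1{rs^2/6-2s}\le\Bigl(1+\frac\alpha4\Bigr)\frac6{rn^2}.
\]
These edges meet $V_0$ only in $v$, so they are used neither by long paths nor by the paths for other vertices of $V_0$. Summing over $v\in V_0$, any end-pair receives weight at most $7\zeta/(rn)$, and any vertex outside $V_0$ receives weight at most $7\zeta/r$.

\subsection*{Extending the ends}
Finally, extend both ends of each walk in the last two families to connectable pairs, using uniformly random paths from the definition of extendability. For a family with $\theta'$-extendable end-pairs, each of weight at most $\omega/n$, an extension $xyz_1\dots z_j$ receives weight at most $2\omega/(\theta'n^{j+1})$. The additional weights at a vertex, an edge, and an end-pair are thus $O_s(\omega/\theta')$ times $1$, $n^{-2}$, and $n^{-1}$, respectively. In our two cases $\omega/\theta'$ equals $7/(rM\theta_2)$ and $7\zeta/(r\theta_1)$. These contributions are therefore much smaller than $\eta$, $\eta/n^2$, and $\eta/n$. After discarding walks with repeated vertices, we have (i)--(v).\qed

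\section{Edge-disjoint cycles}\label{sec:cycles}

For Proposition~\ref{prop:cycles} we need two tools. The first is a special case of a theorem of Ehard, Glock, and Joos~\cite[Theorem~1.2]{EGJ}.

\begin{theorem}[\cite{EGJ}]\label{thm:EGJ}
For every $k\ge2$ there is $\eps>0$ such that the following holds for large $\Delta$. Let $\cG$ be a $k$-uniform hypergraph with degrees at most $\Delta$, pair degrees at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\eps^2})$ edges. Given at most $\exp(\Delta^{\eps^2})$ weight functions $\omega\colon E(\cG)\to[0,\infty)$ with $\omega(E(\cG))\ge\Delta^{3/2}\max_e\omega(e)$, there is a matching $\cM$ with $\omega(\cM)=(1\pm\Delta^{-\eps})\,\omega(E(\cG))/\Delta$ for all of them.
\end{theorem}

\begin{cor}\label{cor:round}
Let $\cG$ have $n^{O(1)}$ edges, each of bounded size at least $2$, with repetitions allowed. Let $x$ be a fractional matching in $\cG$ that gives total weight $O(1/n)$ to the edges through any pair of vertices. For any $n^{O(1)}$ uniformly bounded nonnegative weight functions $\omega$, there is a matching $\cM$ such that all of them satisfy
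\[
\omega(\cM)=(1+o(1))\sum_ex(e)\omega(e)+O(\sqrt n).
\]
\end{cor}

\begin{proof}
Keep each edge $e$ with probability $\sqrt n\,x(e)$. By Chernoff's inequality, we may assume that all degrees are at most $\Delta=(1+o(1))\sqrt n$, all pair degrees are at most $\log^2n$, and the kept edges have total $\omega$-weight $(1+o(1))\sqrt n\sum_ex(e)\omega(e)+O(n)$. Include the zero function among the $\omega$. Add $n$ new disjoint edges on which every $\omega$ equals $1$, and pad all edges to a common size with new vertices of degree one. Now apply Theorem~\ref{thm:EGJ}.
\end{proof}

\begin{lemma}\label{lem:LLL}
Let $Z_1,\dots,Z_m$ be independent random sets of size at most $k$ in a finite ground set. If $\sum_j\mathbb P(z\in Z_j)\le1/(8k)$ for every $z$, then the sets are pairwise disjoint with positive probability.
\end{lemma}

\begin{proof}
For each $i$, the events $Z_i\cap Z_j\ne\varnothing$ with $j\ne i$ have probabilities summing to at most $1/8$. So the asymmetric Lov\'asz local lemma applies, with twice the probability of each event as its parameter.
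\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Let $N=\lfloor(1-\alpha)rn^2/6\rfloor$. Put each edge of $H$ independently into $H_1$, $H_2$, or $H_0$, with probabilities $\beta$, $\beta$, and $1-2\beta$. For each $i\in[N]$, choose a reservoir $R_i\subseteq V$ containing every vertex independently with probability $\mu$.

\subsection*{Choosing the tiles}
Form an auxiliary hypergraph whose vertices are the edges of $H_0$ and the pairs $(i,v)$ with $v\notin R_i$. For each $i$ and each tile $T$ with $y(T)>0$, $E(T)\subseteq H_0$, and $V(T)\cap R_i=\varnothing$, it has the edge $E(T)\cup(\{i\}\times V(T))$. We give this edge the weight
\[
x(i,T)=\frac{(1-2\eta)\,y(T)}{(1-\mu)^{|V(T)|-1}(1-2\beta)^{|E(T)|}},
\]
and put $x(i,T)=0$ in all other cases. Thus $\mathbb E\,x(i,T)=(1-2\eta)(1-\mu)y(T)$.

By Proposition~\ref{prop:tiles}(i), the tiles containing $j$ given vertices have total $y$-weight $O(n^{1-j})$. In particular, any two auxiliary vertices lie in edges of total weight $O(1/n)$. Given $v\notin R_i$, the expected weight at $(i,v)$ lies in $[1-3\eta,1-\eta]$. Given $e\in H_0$, the expected weight at $e$ is at most $(1-\alpha)(1+\alpha/2)/(1-2\beta)\le1-\alpha/4$.

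Consider the effect on either sum of changing one of the independent choices. By the bound $O(n^{1-j})$, the squares of these effects add up to $O(1/n)$. The bounded differences inequality therefore shows that, with high probability, all these sums are within $o(1)$ of their expectations. In particular, $x$ is a fractional matching.

The same argument applies to the $x$-weighted versions of the counts in (2)--(4) below. There the squared effects add up to $O(n)$, so the deviations are $o(n)$, and the expectations are given by Proposition~\ref{prop:tiles}(iv) and~(v). For (3) we ignore tiles containing $v$, which have total weight $O(1)$.

Corollary~\ref{cor:round} now gives families $\cT_1,\dots,\cT_N$ of tiles, all edge-disjoint and contained in $H_0$. The tiles in $\cT_i$ are vertex-disjoint and avoid $R_i$. Let $U_i$ be the set of vertices outside $R_i$ not covered by $\cT_i$. We obtain the following properties.
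\begin{enumerate}
\item[(1)] Each $U_i$ has at most $5\eta n$ elements, and each vertex lies in at most $5\eta N$ of these sets.
\item[(2)] We have $\lambda n/4\le|\cT_i|\le\sqrt\lambda\,n$, and each pair is an end-pair of at most $\sqrt\lambda\,n$ tiles altogether.
\item[(3)] For all $i$ and $v$, at least $\beta^3\theta\gamma n/4$ gadgets in $\cT_i$ are $v$-absorbers for which $vab,vbc,vcd\in H_2$.
\item[(4)] For distinct $v,u,u'$, the families $\cT_i$ with $v\in R_i$ have at most $\mu n$ gadgets containing $u$ and $u'$ in total.
\end{enumerate}

\subsection*{Connecting}
By Theorem~\ref{thm:tools}(i), any two disjoint ordered connectable pairs are joined by $\theta n^\ell$ tight paths with $\ell$ further vertices. Given in addition a vertex $v$ outside these pairs, part (ii) supplies $\theta n^4$ tight paths $abvcd$ with connectable end-pairs. So the two pairs are also joined by at least $\theta^3n^{2\ell+4}/2$ tight paths with $v$ in the middle and $2\ell+4$ further vertices.

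Another application of the bounded differences inequality shows that our random choices may be assumed to have two more properties. First, $|R_i|\le2\mu n$ for all $i$. Second, for some $c=c(\theta,\ell,\beta,\mu)>0$ and every $i$, each of the collections just described contains at least $cn^j$ paths in $H_1$ whose $j$ further vertices all lie in $R_i$.

Arrange each $\cT_i$ cyclically. Every gap between consecutive tiles is a \emph{demand}. Assign the vertices of $U_i$ to distinct demands of $\cT_i$, which is possible by (1) and (2). The \emph{roots} of a demand are the vertices of its two end-pairs and its assigned vertex, if there is one. For every demand choose, independently and uniformly, one of the above paths in $H_1$ through $R_i$. Apply Lemma~\ref{lem:LLL} to the sets consisting of the edges of this path and the pairs $(i,u)$ for its vertices $u\in R_i$.

To check the hypothesis, note that such a path contains $t\le3$ given non-root vertices with probability $O_\ell(1/(cn^t))$. If one of its edges contains two roots, then these form an end-pair. By (1) and (2), each pair is an end-pair of at most $\sqrt\lambda\,n$ demands, each vertex is a root of at most $2\sqrt\lambda\,n^2$ demands, and there are at most $\sqrt\lambda\,n^3$ demands. So every edge is used $O_\ell(\sqrt\lambda/c)$ times in expectation. The same holds for every pair $(i,u)$, since $|\cT_i|\le\sqrt\lambda\,n$. As $\lambda\ll c$, the lemma applies. We obtain edge-disjoint tight cycles $C_1,\dots,C_N$, where $C_i$ contains the paths of $\cT_i$ and misses only vertices of $R_i$.

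\subsection*{Absorbing}
For every $i$ and every vertex $v$ missed by $C_i$, choose independently and uniformly one of the $v$-absorbers in (3). Apply Lemma~\ref{lem:LLL} to the four-element sets consisting of this gadget of $\cT_i$ and the edges $vab,vbc,vcd$. Each gadget is chosen at most $8\mu/(\beta^3\theta\gamma)$ times in expectation. By (4), each edge of $H_2$ is chosen at most $12\mu/(\beta^3\theta\gamma)$ times in expectation. Since $\mu\ll\gamma$, we can make all these choices disjoint.

Insert every missing vertex by means of its chosen absorber. The new edges are the chosen edges of $H_2$ and spare edges of tiles, so none of them is used twice. This gives $N$ edge-disjoint tight Hamiltonian cycles.
\end{proof}

\end{document}
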